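\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bN}{\mathbf N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\sN}{\mathscr N}

\begin{document}
\title[Hardy spaces on Siegel domains over polyhedral cones]{Decomposition theorems for Hardy spaces on Siegel domains over polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an atomic decomposition of the holomorphic Hardy space $H^p$, $0<p\le1$, on every Siegel domain over a polyhedral cone. On a product of any number of Siegel upper half spaces, a boundary atom is just an $L^2$-normalized function $\triangle_1^{N_1}\cdots\triangle_d^{N_d}b$, with $b$ carried by a set of finite measure. No splitting into rectangles is required. The Cauchy--Szeg\H o projections of these atoms generate $H^p$ exactly when $N_j>(n_j+1)(1/p-1)$ for all $j$. The same sharp result holds on tubes over polyhedral cones, and no other tube domain has a decomposition of this kind.
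\end{abstract}
\maketitle

\section{Introduction}

Atomic decompositions of holomorphic Hardy spaces go back to Coifman--Rochberg--Weiss \cite{CRW} for $H^1$ of the ball, and to Garnett--Latter \cite{GL} for $p<1$. Geller \cite{Ge} developed the $H^p$ theory of the Siegel upper half space. When the domain has corners, the boundary theory has several parameters. Following Chang--Fefferman \cite{CF}, an atom is then a sum of pieces attached to rectangles, and it is usually estimated by the covering lemmas of Journ\'e \cite{J} and Pipher \cite{P}; see \cite{CDLWY,HYZ}.

Wang and Wu \cite{WW1} used such atoms to decompose $H^1$ on a product of two Siegel upper half spaces in $\C^{n_1+1}\times\C^{n_2+1}$, with order of cancellation $N>\max\{n_1+1,n_2+1\}/2$. In \cite{WW2} they decomposed a real-variable $H^1$ space on the Shilov boundary of a family of non-product domains. For tubes over polyhedral cones, the Cauchy--Szeg\H o kernel was analysed by Nagel--Ricci--Stein \cite{NRS}. Maximal and square function characterizations on such tubes were obtained by Fu--Grafakos--Wang--Wu \cite{FGWW} for $p=1$, and by Calzi \cite{Ca} for $0<p\le1$. Here we treat all Siegel domains over polyhedral cones and all $0<p\le1$.

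Let $\Omega\subset\R^m$ be a regular cone, that is, a nonempty open convex cone containing no line, and let $\Omega^*$ be its open dual cone. Let $\Phi:\C^n\times\C^n\to\C^m$ be Hermitian, with $\Phi(z):=\Phi(z,z)\in\overline\Omega\setminus\{0\}$ for $z\neq0$. The Siegel domain
\[
\cD=\{(z,w)\in\C^n\times\C^m:\operatorname{Im}w-\Phi(z)\in\Omega\}
\]
has as Shilov boundary the group $\sN=\C^n\times\R^m$ with the law
\[
(z,x)(z',x')=(z+z',x+x'+2\operatorname{Im}\Phi(z,z')).
\]
Put $f_y(z,x)=f(z,x+i\Phi(z)+iy)$. The space $H^p(\cD)$ consists of the holomorphic $f$ with $\|f\|_{H^p}=\sup_{y\in\Omega}\|f_y\|_{L^p(\sN)}<\infty$. We identify $f\in H^2(\cD)$ with its boundary value $f_0$, and write $\cP:L^2(\sN)\to H^2(\cD)$ for the Cauchy--Szeg\H o projection. Let $D=-i\nabla_x$, and let $X_\xi$ be the left invariant vector field generated by $(\xi,0)$.

We call $\cD$ \emph{diagonal} if $\overline\Omega$ is polyhedral, with distinct edges $\R_+v_1,\dots,\R_+v_d$, and
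\[
\Phi(z)=\sum_{j=1}^d|z_j|^2v_j,\qquad z_j\in\C^{n_j},\quad n_j\geq0 .
\]
Products of $d$ Siegel upper half spaces ($\Omega=\R_+^d$) are diagonal, and so are tubes over polyhedral cones (all $n_j=0$). Put $T_j=\langle v_j,D\rangle$. If $n_j\geq1$, let $\triangle_j=-\frac1{4n_j}\sum_\xi X_\xi^2$, where $\xi$ runs over the standard real basis of $\C^{n_j}$. If $n_j=0$, let $\triangle_j=T_j$. For positive integers $\bN=(N_1,\dots,N_d)$, write $\triangle^{\bN}=\prod_j\triangle_j^{N_j}$ and $T^{\bN}=\prod_jT_j^{N_j}$.

A \emph{$(p,\bN)$-atom} is a function $a=\triangle^{\bN}b$, where $b\in L^2(\sN)$ is in the domain of $\triangle^{\bN}$, vanishes outside a measurable set $U$ with $0<|U|<\infty$, and satisfies
\begin{equation}\label{atom1}
\|b\|_*:=\|\triangle^{\bN}b\|_2\le|U|^{\frac12-\frac1p}.
\end{equation}
We call $\cP a$ a \emph{holomorphic atom}. The space $H^p_{at,\bN}(\cD)$ consists of the locally uniformly convergent sums $\sum_k\alpha_k\cP a_k$ with $\sum_k|\alpha_k|^p<\infty$. Its quasi-norm is the infimum of $(\sum_k|\alpha_k|^p)^{1/p}$.

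\begin{thm}\label{A}
Let $\cD$ be diagonal and $0<p\le1$. If
\begin{equation}\label{sharp}
N_j>(n_j+1)\Big(\frac1p-1\Big),\qquad j=1,\dots,d,
\end{equation}
then $H^p_{at,\bN}(\cD)=H^p(\cD)$, with equivalent quasi-norms. If \eqref{sharp} fails for some $j$, then some holomorphic atom is not in $H^p(\cD)$.
\end{thm}

On products the theorem also holds for the rectangle atoms of \cite{WW1} (Corollary \ref{rect}). Thus it extends \cite[Theorem 1.1]{WW1} to any number of factors, to all $p\le1$, and to the exact range of $\bN$.

For a general $\Phi$, the forms $\Phi_\lambda=\langle\lambda,\Phi\rangle$ cannot be diagonalized simultaneously, and the natural sub-Laplacians do not commute. Let $\Omega$ be polyhedral. For each face $F$ of $\overline\Omega$, the set $V_F=\{z:\Phi(z)\in F\}$ is a subspace: it is the kernel of $\Phi_\theta$ for any $\theta\in\overline{\Omega^*}$ exposing $F$. A \emph{frame} consists of nonzero vectors $v_1,\dots,v_d$ generating $\overline\Omega$ and complex subspaces $W_1,\dots,W_d$ of $\C^n$ such that
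\begin{equation}\label{frame}
V_F=\sum_{v_j\in F}W_j\qquad\text{for every face }F .
\end{equation}
Frames always exist: take one vector in the relative interior of each nonzero face $F$, together with $V_F$. On a diagonal domain we use the edges and $W_j=\C^{n_j}$. Fix a real basis $\mathcal E_j$ of each $W_j$, and again put $T_j=\langle v_j,D\rangle$. For $\bN=(N,\dots,N)$, an \emph{atom of the frame} is $a=T^{\bN}b$, where $b\in L^2(\sN)$ vanishes outside $U$ and
\begin{equation}\label{atom2}
\|b\|_*:=\|T^{\bN}b\|_2+\sum_{j=1}^d\sum_{\xi\in\mathcal E_j}\Big\|X_\xi^{2N}\prod_{l\neq j}T_l^Nb\Big\|_2\le|U|^{\frac12-\frac1p}.
\end{equation}

\begin{thm}\label{B}
Let $\cD$ be any Siegel domain over a polyhedral cone, with any frame. Let $0<p\le1$ and $N>(n+m)(1/p-1)$. Then the atomic space defined by the atoms \eqref{atom2} equals $H^p(\cD)$, with equivalent quasi-norms.
\end{thm}

For $p=1$ this allows every $N\ge1$. For $p<1$ we do not claim that the bound on $N$ in Theorem \ref{B} is optimal. The hypothesis on the cone, however, cannot be dropped, at least for tubes and for atoms defined by one differential operator.

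\begin{thm}\label{Cthm}
Let $\cD=\R^m+i\Omega$, with $\Omega$ any regular cone, and let $0<p\le1$. There is a polynomial $\cL\ne0$ such that
\begin{equation}\label{tube}
\|\cP\cL(D)b\|_{H^p}\le C|\supp b|^{\frac1p-\frac12}\|\cL(D)b\|_2\qquad\text{for all } b\in C_c^\infty(\R^m)
\end{equation}
if and only if $\Omega$ is polyhedral.
\end{thm}

The main point is to estimate an atom without rectangles or a covering lemma. Each Littlewood--Paley piece of $\cP a$ can be recovered from a finite difference of $b$ in the central variables. This difference is carried by a few translates of $U$, and it keeps almost all the smoothness of $b$. An uncertainty principle then makes it small wherever $U$ is sparse. The second point is geometric: for arbitrary $\Phi$, the boxes adapted to $\cD$ are products of segments in finitely many fixed directions. The other tools are known. We iterate one-variable square function estimates as in \cite{FGWW,Ca}, use Peetre's maximal function \cite{Pe}, and build atoms from level sets as in \cite{CF}. Theorem \ref{Cthm} adapts C.~Fefferman's argument for the ball multiplier \cite{F}.

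Section 2 describes the boxes and the boundary values. Section 3 contains the kernel estimates and the square function. Atoms are estimated in Section 4 and constructed in Section 5. Section 6 proves the two negative statements.

\section{The flat model}

Until Section \ref{nonpoly}, $\Omega=\{y:\ell_i(y)>0\text{ for all }i\}$ for finitely many linear forms $\ell_i$, and a frame is fixed. Write $x\le y$ if $y-x\in\overline\Omega$. Put $q=n+m$ and $\lambda_j=\langle\lambda,v_j\rangle$. The mean of $u$ over $E$ is $\av_Eu$. Implicit constants depend only on $\cD$, the frame, $p$, $\bN$ and fixed auxiliary functions.

\subsection{Boxes and the maximal function}
For $t\in(2^{\mathbb Z})^d$, let
\[
K_t=\{\lambda:\tfrac12\le t_j\lambda_j\le2\text{ for all }j\}\subset\Omega^*,\qquad y_t=\sum_jt_jv_j\in\Omega .
\]
Let $\cT=\{t:K_t\ne\emptyset\}$. For $t\in\cT$ define
\[
B_t(r)=\{(z,x):\Phi(z)\le r^2y_t,\ -r^2y_t\le x\le r^2y_t\},\qquad B_t=B_t(1),
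\]
and $|g|_t=\inf\{r:g\in B_t(r)\}$. Then $|B_t(r)|=r^{2q}|B_t|$ and $|g^{-1}|_t=|g|_t$. The Cauchy--Schwarz inequality for the forms $\ell_i\circ\Phi$ gives $|gh|_t\le|g|_t+|h|_t$. By \eqref{frame}, $\Phi(W_j)$ lies in the smallest face containing $v_j$, so
\begin{equation}\label{Wj}
\Phi(z)\le C|z|^2v_j,\qquad z\in W_j .
\end{equation}
Hence the \emph{normalized generators} $t_j^{1/2}\xi$ ($\xi\in\mathcal E_j$) and $t_jv_j$, viewed in $\sN$, satisfy $|\cdot|_t\lesssim1$.

\begin{lem}\label{box}
The following hold uniformly for $t\in\cT$ and $\lambda\in K_t$.

{\rm(i)} $\Phi_\lambda(z)\approx|(z,0)|_t^2$.

{\rm(ii)} Among the normalized generators there are real bases $e_1,\dots,e_{2n}$ of $\C^n$ and $e_{2n+1},\dots,e_{2n+m}$ of $\R^m$ in which the points of $B_t$ have bounded coordinates. The group product $\Gamma_t(s)=(s_1e_1)\cdots(s_{2n+m}e_{2n+m})$ is a diffeomorphism onto $\sN$ with constant Jacobian $\approx|B_t|$, and
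\[
|\Gamma_t(s)|_t\approx\max_{i\le2n}|s_i|+\max_{i>2n}|s_i|^{1/2}.
\]
\end{lem}

\begin{proof}
We have $\langle\lambda,y_t\rangle\le2d$. If $w=\sum w_jv_j$ with $w_j\geq0$, then $w_j\le2t_j\langle\lambda,w\rangle$. This proves (i). Applied to $w=x+y_t$, it also shows that every $x$ with $-y_t\le x\le y_t$ is a combination of the $t_jv_j$ with bounded coefficients.

We claim that every $z\in V_F$ with $\Phi_\lambda(z)\le1$ is a combination of the $t_j^{1/2}\xi$ with bounded coefficients. We use induction on $\dim F$; the case $F=\{0\}$ is trivial. Let $\tau=\min\{t_j:v_j\in F\}$, attained at $j=k$. For a large constant $A$, let $F'$ be the smallest face containing those $v_j\in F$ with $t_j>A\tau$. Then $F'\ne F$. Otherwise the sum $v$ of those $v_j$ would be in the relative interior of $F$, so that $v_k\le Cv$ and $1/(2\tau)\le\lambda_k\le2Cd/(A\tau)$. This is false for large $A$, since $C$ comes from a finite list.

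Let $\theta\in\overline{\Omega^*}$ be a fixed functional exposing $F'$. Every $v_j\in F\setminus F'$ has $\lambda_j\geq1/(2A\tau)$. Hence $\theta\lesssim\tau\lambda$ on $F$, and $\Phi_\theta(z)\lesssim\tau$. Since $\Phi_\theta\geq0$ has kernel $V_{F'}$, we can write $z=z'+z''$ with $z'\in V_{F'}$, $z''\in V_F$ and $|z''|^2\lesssim\tau$. By \eqref{frame}, $z''=\sum_{v_j\in F}z_j''$ with $z_j''\in W_j$ and $|z_j''|^2\lesssim\tau\le t_j$. By \eqref{Wj}, $\Phi_\lambda(z'')\lesssim1$. Thus $\Phi_\lambda(z')\lesssim1$, and induction applies to $z'$. This proves the claim.

Choose the two bases so that their determinants have maximal modulus. By Cramer's rule, every normalized generator has coordinates of modulus at most $1$. So the points of $B_t$ have bounded coordinates. The map $\Gamma_t$ is triangular in these coordinates, hence is a diffeomorphism with constant Jacobian. The upper bound for $|\Gamma_t(s)|_t$ is the triangle inequality. Conversely, if $|\Gamma_t(s)|_t\le1$, then $s_1,\dots,s_{2n}$ are bounded. Removing the first $2n$ factors leaves a central element of bounded norm, so the other $s_i$ are bounded too. Homogeneity gives the lower bound, and the size of the Jacobian follows.
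\end{proof}

Define $Mu(g)=\sup_{t\in\cT,\,r>0}\av_{gB_t(r)}|u|$. By Lemma \ref{box}(ii), $M$ is dominated by a finite sum of compositions of maximal operators along fixed one-parameter subgroups. The one-dimensional Fefferman--Stein inequality \cite[Chapter II]{St} and Fubini's theorem show that $M$ is bounded on $L^s(\sN;\ell^a)$ for $1<s,a<\infty$. In particular,
\begin{equation}\label{FS}
\Big\|\Big(\sum_tM(|u_t|^r)^{2/r}\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_t|u_t|^2\Big)^{1/2}\Big\|_p,\qquad r=p/2 .
\end{equation}

\subsection{Boundary values}
Left translations of $\sN$ extend to affine automorphisms of $\cD$. If $f\in H^2$, the Fourier transform of $f_0$ in $x$ is supported in $\overline{\Omega^*}$, and $f_y=e^{-\langle y,D\rangle}f_0$ \cite{KS}. Apply the one-variable inequality $|f|^p\le\text{Poisson}(|f_0|^p)$ on lines parallel to $y$. Together with Fatou's lemma, it gives
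\begin{equation}\label{bv}
\|f\|_{H^p}=\|f_0\|_p\in[0,\infty],\qquad f\in H^2 .
\end{equation}

\begin{lem}\label{dense}
The space $H^p$ is complete, convergence in it implies locally uniform convergence, and $H^2\cap H^p$ is dense in it.
\end{lem}

\begin{proof}
The sub-mean value property and left invariance give $\|f_y\|_\infty\le C_y\|f\|_{H^p}$, with $C_y$ locally bounded. This proves the first two statements. It also shows that $f^{(s)}(z,w)=f(z,w+ise)$ is in $H^2\cap H^p$ for fixed $e\in\Omega$ and $s>0$. Hence, on almost every line parallel to $e$, the integral of $|f_{se}|^p$ increases as $s\downarrow0$. By monotone convergence, $f$ is in $H^p$ of the half plane over almost every such line, and the $p$-th powers of these norms are integrable. One-variable mean convergence and dominated convergence show that $f_{se}$ is Cauchy in $L^p$ as $s\to0$. By \eqref{bv}, $f^{(s)}\to f$ in $H^p$.
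\end{proof}

In the diagonal case the subgroups $\mathscr H_j=\C^{n_j}\times\R v_j$ commute, so the $\triangle_j$ and $T_j$ have a joint functional calculus. On a Heisenberg group $\mathscr H_j$ the spectrum of $\triangle_j$ at central frequency $\lambda_j\neq0$ is $\{(1+2k/n_j)|\lambda_j|:k\geq0\}$, and $\triangle_j=T_j$ on smooth CR functions (cf.\ \cite[Proposition 1.1]{WW1}). Testing against elements of $H^2$ with compact spectrum in $\Omega^*$, we obtain
\begin{equation}\label{LT}
|T_j|\le|\triangle_j|,\qquad\cP\triangle^{\bN}b=\cP T^{\bN}b .
\end{equation}
So for both kinds of atoms, $\cP a=\cP T^{\bN}b$ and $\|T^{\bN}b\|_2\le\|b\|_*$.

\section{The Cauchy--Szeg\H o kernel and the square function}

\subsection{Localized Cauchy--Szeg\H o kernels}
Let $\mu\in C_c^\infty(\Omega^*)$. By the formula for the Cauchy--Szeg\H o kernel \cite[Theorem 5.1]{KS}, we have $\mu(D)\cP u(g)=\int u(h)S_\mu(h^{-1}g)\,dh$, where $c>0$ and
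\begin{equation}\label{Szego}
S_\mu(z,x)=c\int\mu(\lambda)e^{i\langle\lambda,x\rangle-\Phi_\lambda(z)}\det\Phi_\lambda\,d\lambda .
\end{equation}
On $K_t$ we use the coordinates $\sigma_i=\langle\lambda,e_{2n+i}\rangle$. By Lemma \ref{box}, each $t_j\lambda_j$ is linear in $\sigma$ with bounded coefficients. So are $\langle\lambda,x\rangle$ and $\Phi_\lambda(z)$ for $(z,x)\in B_t$. We call a family of smooth functions $\mu_t$ \emph{normalized} if $\supp\mu_t\subset K_t$ and each $\sigma$-derivative of $\mu_t$ is bounded independently of $t$.

\begin{lem}\label{kernel}
If $\mu_t$ is normalized, then for every $L$ and every $u\in L^2(\sN)$,
\[
|\mu_t(D)\cP u(g)|\lesssim_L\frac1{|B_t|}\int|u(gh)|(1+|h|_t)^{-L}dh .
\]
\end{lem}

\begin{proof}
Fix $\lambda^0\in K_t$. Computing in a $\Phi_{\lambda^0}$-orthonormal basis, we see that $\det\Phi_\lambda/\det\Phi_{\lambda^0}$ is a polynomial in $\sigma$ with bounded coefficients. By Lemma \ref{box}, $\det\Phi_{\lambda^0}\,d\lambda\approx|B_t|^{-1}d\sigma$. On $K_t$, each $\sigma$-derivative of $e^{-\Phi_\lambda(z)}$ is $O(e^{-c|(z,0)|_t^2})$. Integration by parts in \eqref{Szego} gives $|S_{\mu_t}(h)|\lesssim_L|B_t|^{-1}(1+|h|_t)^{-L}$.
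\end{proof}

\subsection{The square function}
Fix $0\le\psi\in C_c^\infty((\frac12,2))$ with $\sum_k\psi(2^ks)=1$ for $s>0$. Fix $\tilde\psi\in C_c^\infty((\frac12,2))$ equal to $1$ on $\supp\psi$. Put $\psi_t(\lambda)=\prod_j\psi(t_j\lambda_j)$, and define $\tilde\psi_t$ likewise. For $f\in H^2$ let
\[
f^t=\psi_t(D)f,\qquad f^t_*(g)=\sup_h|f^t(gh)|(1+|h|_t)^{-L_0},\qquad L_0=1+4q/p .
\]

\begin{prop}\label{LP}
For $f\in H^2$ we have, with infinite values allowed,
\begin{equation}\label{sq}
\|f\|_{H^p}\approx\Big\|\Big(\sum_{t\in\cT}|f^t|^2\Big)^{1/2}\Big\|_p\approx\Big\|\Big(\sum_{t\in\cT}(f^t_*)^2\Big)^{1/2}\Big\|_p .
\end{equation}
Moreover, if $\mu_t$ is normalized,
\begin{equation}\label{loc}
\sup_{gB_t}|\mu_t(D)f^t|\lesssim f^t_*(g),\qquad\|f^t\|_\infty\lesssim|B_t|^{-1/p}\|f^t\|_p .
\end{equation}
The functions in $H^2\cap H^p$ with only finitely many nonzero $f^t$ are dense in $H^p$.
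\end{prop}

\begin{proof}
If $u\in L^2(\R)$ has spectrum in $[0,\infty)$, then $\|u\|_p$ is comparable to its real Hardy space quasi-norm, and hence to $\|(\sum_k|\psi(2^kD)u|^2)^{1/2}\|_p$ \cite[Section 5.2.4]{Tr}. By the Kahane--Khintchine inequalities this remains true for $\ell^2$-valued $u$. Apply it successively on lines parallel to $v_1,\dots,v_d$. With \eqref{bv}, this proves the first equivalence.

Since $f^t=\tilde\psi_t(D)\cP f^t$, Lemma \ref{kernel} shows that $f^t$ is bounded and that, for $r\in\{p/2,p\}$,
\[
f^t_*(g)\lesssim\frac1{|B_t|}\int\frac{|f^t(gh)|}{(1+|h|_t)^{L_0}}dh\le\frac{f^t_*(g)^{1-r}}{|B_t|}\int\frac{|f^t(gh)|^r}{(1+|h|_t)^{rL_0}}dh .
\]
For $r=p$ this gives the second part of \eqref{loc}. For $r=p/2$ it gives $(f_*^t)^r\lesssim M(|f^t|^r)$, because $rL_0>2q$. Now \eqref{FS} completes the proof of \eqref{sq}. The first part of \eqref{loc} follows from Lemma \ref{kernel} with $L>L_0+2q$.

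Finally let $f\in H^2\cap H^p$, and let $\cT'\subset\cT$ be finite. The $t$-th piece of $f-\sum_{t'\in\cT'}f^{t'}$ is $\mu_t(D)f^t$, where $\mu_t=\tilde\psi_t\sum_{t'\notin\cT'}\psi_{t'}$ is normalized uniformly in $\cT'$. This piece is $O(f^t_*)$, and for fixed $t$ it vanishes when $\cT'$ is large. Density follows from \eqref{sq}, dominated convergence and Lemma \ref{dense}.
\end{proof}

\section{The action of the Cauchy--Szeg\H o projection on atoms}

Let $\beta_0=\min_jN_j/(n_j+1)$ for the atoms \eqref{atom1}, and $\beta_0=N/q$ for the atoms \eqref{atom2}. In both Theorem \ref{A} and Theorem \ref{B}, the condition on $\bN$ says that $\beta_0>1/p-1$.

\begin{prop}\label{main}
Suppose $\beta_0>1/p-1$. If $b\in L^2(\sN)$ vanishes outside $U$ and $\|b\|_*<\infty$, then
\[
\|\cP T^{\bN}b\|_{H^p}\lesssim|U|^{\frac1p-\frac12}\|b\|_* .
\]
\end{prop}

\subsection{Central differences}
For $t\in\cT$ put
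\[
u_t=\prod_{j=1}^dt_j^{-N_j}\big(e^{it_jT_j}-1\big)^{N_j+1}b .
\]
The operator $e^{it_jT_j}$ is translation by $t_jv_j$. So $u_t$ vanishes outside a set $U_t$ which is the union of boundedly many translates of $U$ by central elements of norm $|\cdot|_t\lesssim1$. Consequently
\begin{equation}\label{sparse}
|U_t\cap gB_t(r)|\lesssim_r|B_t|\,M\chi_U(g).
\end{equation}
We shall use the elementary inequality
\begin{equation}\label{dy}
\sum_{s\in2^{\mathbb Z}}s^{-2N}\min(1,s\zeta)^{2N+2}\lesssim\zeta^{2N},\qquad\zeta\geq0,\ N\geq1 .
\end{equation}
With Plancherel's theorem in $x$, it gives $\sum_t\|u_t\|_2^2\lesssim\|b\|_*^2$. The next lemma expresses the smoothness of $u_t$.

\begin{lem}\label{approx}
Let $0<\beta<\beta_0$. There are operators $P_{t,k}$, $k=0,1,\dots$, and a constant $r_1$ such that
\begin{gather}
|P_{t,k}u(g)|\lesssim(1+k)^d\,2^k\av_{gB_t(r_1)}|u|,\label{P1}\\
\sum_{t\in\cT}\|u_t-P_{t,k}u_t\|_2^2\lesssim_\beta2^{-2\beta k}\|b\|_*^2 .\label{P2}
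\end{gather}
\end{lem}

\begin{proof}
Fix an even function $\Theta$ with $\widehat\Theta\in C_c^\infty(\R)$ and $\Theta(s)=1+O(s^{2\max N_j+2})$ at $0$.

\emph{The atoms \eqref{atom1}.} Put $\Theta_j(s)=\Theta(\sqrt{s\triangle_j})$ if $n_j\geq1$, and $\Theta_j(s)=\Theta(sT_j)$ if $n_j=0$. This operator is convolution along $\mathscr H_j$. Its kernel is bounded by $Cs^{-n_j-1}$ and supported in $\{(z_j,x_jv_j):|z_j|^2+|x_j|\le Cs\}$. For $n_j\ge1$ this follows from Hulanicki's theorem that Schwartz multipliers have Schwartz kernels \cite{Hu}, finite propagation speed \cite{Me}, and homogeneity. For $\kappa\in\mathbb Z_{\geq0}^d$ let $Q_{t,\kappa}=\prod_jQ_j$, where
\[
Q_j=\Theta_j(t_j)\ \text{ if }\kappa_j=0,\qquad Q_j=\Theta_j(2^{-\kappa_j}t_j)-\Theta_j(2^{1-\kappa_j}t_j)\ \text{ if }\kappa_j\geq1 .
\]
Then $\sum_\kappa Q_{t,\kappa}=I$ strongly. Put $[\kappa]=\sum_j(n_j+1)\kappa_j$. The quantity $|Q_{t,\kappa}u(g)|$ is at most $C2^{[\kappa]}$ times the mean of $|u(g(z,\sum_jx_jv_j))|$ over the set $|z_j|^2,|x_j|\le Ct_j$, $1\le j\le d$. Integrate first in $z$ and in the $m$ variables $x_j$ belonging to the basis of Lemma \ref{box}. This gives
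\[
|Q_{t,\kappa}u(g)|\lesssim2^{[\kappa]}\av_{gB_t(r_1)}|u| .
\]
Thus $P_{t,k}=\sum_{[\kappa]\le k}Q_{t,\kappa}$ satisfies \eqref{P1}.

Let $\nu_j$ be the spectral variable of $|\triangle_j|$, and put $\zeta_j=2^{-\kappa_j}t_j\nu_j$. By \eqref{LT}, $Q_{t,\kappa}u_t$ is obtained from $\triangle^{\bN}b$ by a joint spectral multiplier of size
\[
\lesssim\prod_j\frac{\min(1,\zeta_j)^{N_j+1}}{(t_j\nu_j)^{N_j}}\le\prod_j2^{-\kappa_jN_j}\min(\zeta_j,\zeta_j^{-1}).
\]
Here the numerator comes from the difference operator if $\kappa_j=0$, and from $Q_j$ otherwise. Hence $(\sum_t\|Q_{t,\kappa}u_t\|_2^2)^{1/2}\lesssim2^{-\beta_0[\kappa]}\|b\|_*$. Summing over $[\kappa]>k$ gives \eqref{P2}.

\emph{The atoms \eqref{atom2}.} Let $\rho=2^{-k/q}$. Let $Y_i$ be the self-adjoint generator of right translation along $e_i$. Put $E_i=\Theta(\rho^{1/2}Y_i)$ for $i\le2n$, and $E_i=\Theta(\rho Y_i)$ for $i>2n$. Define $P_{t,k}=E_1\cdots E_{2n+m}$. This operator integrates $u(g\Gamma_t(s))$ against a function of $s$ with uniformly bounded support and size $O(\rho^{-q})=O(2^k)$. So \eqref{P1} follows from Lemma \ref{box}. The $E_i$ need not commute, but
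\[
I-P_{t,k}=\sum_iE_1\cdots E_{i-1}(I-E_i),
\]
so it suffices to estimate $(I-E_i)u_t$ for each of the finitely many types of $e_i$.

Suppose $e_i=t_j^{1/2}\xi$. The operator $-iX_\xi$ commutes with all $T_l$; let $\nu$ be its spectral variable. Then $(I-E_i)u_t$ is obtained from $b$ by a multiplier of size
\[
\lesssim t_j^{-N}\min(1,\rho t_j\nu^2)^{N+1}\prod_{l\ne j}t_l^{-N}\min(1,t_l|\lambda_l|)^{N+1}.
\]
By \eqref{dy}, the sum of $\|(I-E_i)u_t\|_2^2$ over the $t$ concerned is $\lesssim\rho^{2N}\|X_\xi^{2N}\prod_{l\ne j}T_l^Nb\|_2^2$. If $e_i=t_jv_j$, replace $\nu^2$ by $|\lambda_j|$ to get the bound $\rho^{2N}\|T^{\bN}b\|_2^2$. Since $\rho^{N}=2^{-\beta_0k}$, this proves \eqref{P2}.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Choose $1/p-1<\beta'<\beta<\beta_0$, and then $0<\varepsilon<\frac12$ so that
\[
\gamma:=\tfrac12+(1-2\varepsilon)\beta'>\tfrac1p-\tfrac12 .
\]
Put $w_t=|u_t|^2+\sum_{k\ge0}2^{2\beta'k}|u_t-P_{t,k}u_t|^2$. By Lemma \ref{approx}, $\sum_t\|w_t\|_1\lesssim\|b\|_*^2$. Define
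\[
I_{t,r}(g)=\av_{gB_t(r)}|u_t|,\qquad J_{t,r}(g)=\big(\av_{gB_t(r)}w_t\big)^{1/2}.
\]
Fix $g$ and let $\delta=M\chi_U(g)\in(0,1]$. Choose $k\geq0$ with $2^k\le\delta^{2\varepsilon-1}<2^{k+1}$. We have $|u_t|\le\chi_{U_t}|P_{t,k}u_t|+\chi_{U_t}|u_t-P_{t,k}u_t|$. So \eqref{sparse}, \eqref{P1} and the Cauchy--Schwarz inequality give, for $r\geq1$,
\[
I_{t,r}(g)\lesssim_r\delta(1+k)^d2^kI_{t,r+r_1}(g)+\delta^{\frac12}2^{-\beta'k}J_{t,r}(g)\lesssim\delta^\varepsilon I_{t,r+r_1}(g)+\delta^\gamma J_{t,r}(g).
\]
Iterate this $\lceil\gamma/\varepsilon\rceil$ times, starting from $r=2$, and use $I_{t,r}\le J_{t,r}$ at the last step. For a fixed $r_2$ we obtain
\[
I_{t,2}\lesssim(M\chi_U)^\gamma J_{t,r_2}.
\]
Let $1/s=1/p-1/2$. Then $\gamma s>1$, so $M$ is bounded on $L^{\gamma s}$. Also $\|J_{t,r_2}\|_2^2=\|w_t\|_1$. H\"older's inequality gives
\begin{equation}\label{key}
\Big\|\Big(\sum_tI_{t,2}^2\Big)^{1/2}\Big\|_p\lesssim\|(M\chi_U)^\gamma\|_s\Big(\sum_t\|w_t\|_1\Big)^{1/2}\lesssim|U|^{\frac1p-\frac12}\|b\|_* .
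\end{equation}

Now let $f=\cP T^{\bN}b$. Then $f^t=\mu_t(D)\cP u_t$, where
\[
\mu_t(\lambda)=\psi_t(\lambda)\prod_j\frac{(t_j\lambda_j)^{N_j}}{(e^{it_j\lambda_j}-1)^{N_j+1}}
\]
is normalized. By Lemma \ref{kernel} and Fubini's theorem,
\[
|f^t(g)|\lesssim_L\frac1{|B_t|}\int I_{t,1}(gh)(1+|h|_t)^{-L}dh .
\]
For every $g'\in ghB_t$ we have $I_{t,1}(gh)\lesssim I_{t,2}(g')$. Hence, with $r=p/2$,
\[
I_{t,1}(gh)^r\lesssim\av_{ghB_t}I_{t,2}^r\le(1+|h|_t)^{2q}M(I_{t,2}^r)(g).
\]
Taking $L$ large, we get $|f^t|\lesssim M(I_{t,2}^r)^{1/r}$. The proposition follows from \eqref{sq}, \eqref{FS} and \eqref{key}.\qed

\section{Holomorphic atomic decomposition}

\subsection{A reproducing formula with compact support}
Let $\eta$ be smooth and even, with $0\le\eta\le1$, $\eta=1$ near $0$, and $\supp\eta\subset(-\frac1{8d},\frac1{8d})$. Put
\[
\phi_t(z,x)=c_t\prod_i\eta\Big(\frac{\ell_i(\Phi(z))}{\ell_i(y_t)}\Big)\eta\Big(\frac{\ell_i(x)}{\ell_i(y_t)}\Big),\qquad A_tu(g)=\int u(gh)\phi_t(h)\,dh,
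\]
where $c_t\approx|B_t|^{-1}$ is chosen so that $\int\phi_t=1$. Then $\phi_t$ is supported in $B_t(1/2)$, and $A_t$ is self-adjoint.

For $f\in H^2$, average $f(z,x+i\Phi(z)+iy)$ over the rotations $z\mapsto e^{i\vartheta}z$. The result is $f_{y+\Phi(z)}(0,x)$. Since $\phi_t$ is invariant under these rotations, left invariance gives
\[
A_tf=m_t(D)f,\qquad m_t(\lambda)=\int\phi_t(z,x)e^{i\langle\lambda,x\rangle-\Phi_\lambda(z)}dz\,dx .
\]
For $\lambda\in K_t$, both $|\langle\lambda,x\rangle|$ and $\Phi_\lambda(z)$ are at most $1/4$ on $\supp\phi_t$. So $\operatorname{Re}m_t\geq1/2$ on $K_t$, and
\[
\mu_t=\tilde\psi_t\,m_t^{-1}\prod_j(t_j\lambda_j)^{-N_j-1}
\]
is normalized. Put $t^{\bN}=\prod_jt_j^{N_j}$, $\Lambda_t=\prod_j(t_jT_j)\,A_t$ and $G_t=\mu_t(D)f^t$. Then
\begin{equation}\label{rep}
f^t=T^{\bN}\big(t^{\bN}\Lambda_tG_t\big).
\end{equation}

\begin{lem}\label{orth}
Let $\Pi_t$ be a fixed noncommutative polynomial in the operators $t_j^{1/2}X_\xi$ ($\xi\in\mathcal E_j$) and $t_jT_j$. Then, for finite sums,
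\[
\Big\|\sum_t\Pi_t\Lambda_tw_t\Big\|_2^2\lesssim_\Pi\sum_t\|w_t\|_2^2 .
\]
\end{lem}

\begin{proof}
By \eqref{Wj} and the Cauchy--Schwarz inequality for $\ell_i\circ\Phi$, all derivatives of $\ell_i(\Phi(z))/\ell_i(y_t)$ and $\ell_i(x)/\ell_i(y_t)$ along normalized generators are bounded on $B_t$. So each such derivative of $\phi_t$ has bounded $L^1$ norm. Thus $\tilde w_t=\prod_j(1+t_j^2T_j^2)\,\Pi_tA_tw_t$ satisfies $\|\tilde w_t\|_2\lesssim\|w_t\|_2$. Now $\Pi_t\Lambda_tw_t=\omega_t(D)\tilde w_t$, where $\omega_t(\lambda)=\prod_jt_j\lambda_j/(1+t_j^2\lambda_j^2)$. Since $\sum_t|\omega_t|^2\lesssim1$, Plancherel's theorem and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\subsection{Proof of the decompositions in Theorems \ref{A} and \ref{B}}
Proposition \ref{main} and the $p$-triangle inequality give $\|f\|_{H^p}\lesssim\|f\|_{H^p_{at,\bN}}$.

For the converse, first let $f\in H^2\cap H^p$ have finitely many nonzero $f^t$. Put
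\[
\mathcal S(g)=\Big(\sum_t\sup_{gB_t}|G_t|^2\Big)^{1/2},\qquad O_k=\{\mathcal S>2^k\},\qquad U_k=\{M\chi_{O_k}>2^{-2q-1}\}.
\]
By Proposition \ref{LP}, $\|\mathcal S\|_p\lesssim\|f\|_{H^p}$. The sets $U_k$ are open and $|U_k|\lesssim|O_k|$. Let
\[
E_{t,k}=\big\{g:|O_k\cap gB_t|>\tfrac12|B_t|\geq|O_{k+1}\cap gB_t|\big\}.
\]
For fixed $t$ these sets are disjoint. They cover $\{G_t\ne0\}$, because $\mathcal S\geq|G_t(g)|$ on $gB_t$ and $|O_k|\to0$ as $k\to\infty$. If $g\in E_{t,k}$, then $gB_t\subset U_k$, and at least half of $gB_t$ lies in $U_k\setminus O_{k+1}$. By Fubini's theorem,
\begin{equation}\label{tent}
\sum_t\int_{E_{t,k}}|G_t|^2\le2\int_{U_k\setminus O_{k+1}}\mathcal S^2\lesssim4^k|U_k| .
\end{equation}
Define
\[
b_k=\sum_tt^{\bN}\Lambda_t(G_t\chi_{E_{t,k}}).
\]
This function is supported in $U_k$, and it lies in $L^2$ together with all its left invariant derivatives. If $\cL$ is any operator occurring in \eqref{atom1} or \eqref{atom2}, then $t^{\bN}\cL$ is a polynomial as in Lemma \ref{orth}. So \eqref{tent} gives
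\[
\|b_k\|_*\le\alpha_k|U_k|^{\frac12-\frac1p},\qquad\alpha_k=C2^k|U_k|^{1/p}.
\]
Omitting the $k$ for which $U_k$ is empty, we see that $b_k/\alpha_k$ defines an atom $a_k$. Moreover,
\[
\sum_k\alpha_k^p\lesssim\sum_k2^{kp}|O_k|\lesssim\|f\|_{H^p}^p .
\]
By \eqref{rep} and Lemma \ref{orth}, $f=\sum_kT^{\bN}b_k$ in $L^2$. Applying $\cP$ and \eqref{LT}, we get $f=\sum_k\alpha_k\cP a_k$. The series also converges in $H^p$, by Proposition \ref{main}.

By the density in Proposition \ref{LP}, any $f\in H^p$ is a sum $\sum_lf_l$ of functions of the kind just treated, with $\sum_l\|f_l\|_{H^p}^p\lesssim\|f\|_{H^p}^p$. Decomposing each $f_l$ completes the proof.\qed

\subsection{Rectangle atoms}
Let $\cD$ be a product of $d$ Siegel upper half spaces. Let $m(U)$ be the family of maximal dyadic rectangles $R$ in an open set $U$ of finite measure, and let $l_j(R)$ be their side lengths. The atoms of \cite{WW1}, normalized for $p$, are the $L^2$-convergent sums $a=\sum_{R\in m(U)}\triangle^{\bN}b_R$ with the following properties: $\supp a\subset U$; $\supp b_R\subset\overline CR$ for a fixed large $\overline C$; $\|a\|_2\le|U|^{1/2-1/p}$; and
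\begin{equation}\label{WW}
\sum_{R\in m(U)}\prod_jl_j(R)^{4\sigma_j-4N_j}\|\triangle^\sigma b_R\|_2^2\le|U|^{1-\frac2p},\qquad0\le\sigma_j\le N_j .
\end{equation}

\begin{cor}\label{rect}
On such a product, Theorem \ref{A} also holds for these atoms.
\end{cor}

\begin{proof}
The set $\bigcup_R\overline CR$ lies in $\{M\chi_U>c\}$, so its measure is $\lesssim|U|$. Apply Proposition \ref{main} to finite sums of the $b_R$, and pass to the limit by Fatou's lemma. This gives $\|\cP a\|_{H^p}\lesssim1$.

Conversely, consider $b_k$. For each $t$, tile $\sN$, up to a null set, by dyadic rectangles $R'$ with sides $\approx t_j^{1/2}$, so small that $R'\subset gB_t$ for all $g\in R'$. If $R'$ meets $E_{t,k}$, then $R'\subset U_k$, and we assign the pair $(t,R')$ to some $R\in m(U_k)$ containing $R'$. Let $b_R$ be the sum of $t^{\bN}\Lambda_t(G_t\chi_{E_{t,k}\cap R'})$ over the pairs assigned to $R$. For these pairs $t_j\lesssim l_j(R)^2$, so $\supp b_R\subset\overline CR$. Also
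\[
\prod_jl_j(R)^{2\sigma_j-2N_j}\,t^{\bN}\triangle^\sigma=\prod_j\big(t_j/l_j(R)^2\big)^{N_j-\sigma_j}\prod_j(t_j\triangle_j)^{\sigma_j},
\]
and the scalar factor is bounded. Lemma \ref{orth} and \eqref{tent} give \eqref{WW} for the functions $b_R/\alpha_k$, after enlarging $C$. They also give convergence in $L^2$. Finally, the counterexample in Section \ref{nec} can be placed inside a single dyadic rectangle.
\end{proof}

\section{Sharpness}

\subsection{The order of cancellation}\label{nec}
We prove the last statement of Theorem \ref{A}, say for $j=1$. Since $v_1$ spans an edge, there is $\lambda^0$ with $\lambda_1^0=0$ and $\lambda_j^0>0$ for $j\geq2$. Fix dyadic $t_2,\dots,t_d$ with $\psi(t_j\lambda_j^0)>0$, and let $t_1\to\infty$. Then the sets $K_t$ stay in a bounded set $K\subset\Omega^*$, and
\[
\int\psi_t\,d\lambda\gtrsim t_1^{-1},\qquad|B_t|\gtrsim t_1^{n_1+1}.
\]
Take $0\le b\in C_c^\infty(\sN)$ with $\int b=1$. If its support is close enough to the identity, then
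\[
\operatorname{Re}\int b(z,x)e^{-i\langle\lambda,x\rangle-\Phi_\lambda(z)}dz\,dx\geq\tfrac12,\qquad\lambda\in K .
\]
The function $f=\cP\triangle^{\bN}b$ is a multiple of a holomorphic atom. Since $\det\Phi_\lambda=\prod_j\lambda_j^{n_j}$, formulas \eqref{LT} and \eqref{Szego} give $|f^t(0)|\gtrsim t_1^{-N_1-n_1-1}$.

Suppose $f\in H^p$. Then $\|f^t\|_p\to0$, by \eqref{sq} and dominated convergence. By \eqref{loc},
\[
t_1^{(n_1+1)(1/p-1)-N_1}\lesssim|B_t|^{1/p}|f^t(0)|\lesssim\|f^t\|_p\longrightarrow0 .
\]
Hence $N_1>(n_1+1)(1/p-1)$. This completes the proof of Theorem \ref{A}.\qed

\subsection{Proof of Theorem \ref{Cthm}}\label{nonpoly}
If $\Omega$ is polyhedral, take $\cL=\prod_j\lambda_j^{N_j}$ with $N_j>1/p-1$ and apply Theorem \ref{A}.

Conversely, assume \eqref{tube}. Here $\cP=\chi_{\Omega^*}(D)$. By dilating $b$ and using Fatou's lemma, we may replace $\cL$ by its top homogeneous part. H\"older's inequality between $L^p$ and $L^2$ then gives
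\begin{equation}\label{L1}
\|\cP\cL(D)b\|_1\lesssim|\supp b|^{1/2}\|\cL(D)b\|_2 .
\end{equation}
In particular $\chi_{\Omega^*}\cL\widehat b$ agrees almost everywhere with a continuous function, so $\cL=0$ on $\partial\Omega^*$.

The order of vanishing $r\geq1$ of $\cL$ is upper semicontinuous and takes finitely many values. So it is locally constant on a dense relatively open subset $\Sigma$ of $\partial\Omega^*$. Near a point of $\Sigma$, the real or imaginary part of some derivative of $\cL$ of order $r-1$ vanishes on $\Sigma$ and has nonzero gradient. By invariance of domain, $\Sigma$ is a smooth hypersurface. Let $\nu$ be its inner unit normal. For $\lambda\in\Sigma$ we have $\cL(\lambda+\xi)=c(\lambda)\langle\nu,\xi\rangle^r+O(|\xi|^{r+1})$, with $c(\lambda)\ne0$. Therefore, as $\tau\to\infty$,
\begin{equation}\label{blow}
\tau^{r-\deg\cL}\cL(\tau\lambda+\xi)\to c(\lambda)\langle\nu,\xi\rangle^r,\qquad\chi_{\Omega^*}(\tau\lambda+\xi)\to\chi_{\{\langle\nu,\xi\rangle>0\}}\quad\text{a.e.}
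\end{equation}

Suppose first that $\nu$ is locally constant. Then $\Sigma$ lies in a union of supporting hyperplanes on which $\cL\equiv0$. There are finitely many of these, so they cover $\partial\Omega^*$. Hence $\Omega^*$ and $\Omega$ are polyhedral.

Otherwise there is a curve in $\Sigma$ along which $r$ is constant and $\nu'(0)\ne0$. Let $\pi$ be the orthogonal projection onto the plane spanned by $\nu(0)$ and $\nu'(0)$. On a short piece of the curve, $|\pi\nu|\geq1/2$ and the directions of $\pi\nu$ fill an arc.

Let $\varepsilon>0$. The Besicovitch construction \cite[Chapter X, Theorem 1]{St} gives $1\times\delta$ rectangles $R_1,\dots,R_J$ in this plane with $|\bigcup R_k|\le\varepsilon J\delta$, whose translates $\tilde R_k$ by two units in the long direction are disjoint. After passing to a fixed proportion of the rectangles and rotating, we may assume that these directions are $\pi\tilde\nu_k$, where $\tilde\nu_k=\nu(\lambda^k)/|\pi\nu(\lambda^k)|$ and $\lambda^k$ lies on the curve.

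Let $x_k$ be the centre of $R_k$, and $\omega_k$ a unit vector along its short side. Write $x=x_k+s\tilde\nu_k+s'\omega_k+x''$ with $\pi x''=0$. Put
\[
\varphi_k(x)=\varphi(s)\varphi(s'/\delta)\varphi_0(x''),\qquad w_k=\langle\tilde\nu_k,D\rangle^r\varphi_k,
\]
where $\varphi,\varphi_0\geq0$ are fixed bump functions and $\supp\varphi\subset[-\frac12,\frac12]$. Then $|\bigcup\supp\varphi_k|\lesssim\varepsilon J\delta$ and $\|w_k\|_2^2\lesssim\delta$. Apply \eqref{L1} to
\[
b=\tau^{r-\deg\cL}\sum_k\pm\,c(\lambda^k)^{-1}|\tilde\nu_k|^re^{i\tau\langle\lambda^k,x\rangle}\varphi_k .
\]
Let $H_k$ be the Fourier projection onto $\{\langle\tilde\nu_k,\xi\rangle>0\}$. By \eqref{blow}, up to errors tending to $0$ in $L^2$, the functions $\cL(D)b$ and $\cP\cL(D)b$ equal $\sum\pm e^{i\tau\langle\lambda^k,x\rangle}w_k$ and $\sum\pm e^{i\tau\langle\lambda^k,x\rangle}H_kw_k$. Restrict the left side of \eqref{L1} to a ball, average over the signs, let $\tau\to\infty$, and then enlarge the ball. We obtain
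\[
\int\max_k|H_kw_k|\lesssim(\varepsilon J\delta)^{1/2}\Big(\sum_k\|w_k\|_2^2\Big)^{1/2}\lesssim\varepsilon^{1/2}J\delta .
\]
The operator $H_k$ acts only in the variable $s$. For $s>\frac12$ it sends $\varphi^{(r)}$ to a nonzero constant times $\int\varphi(u)(s-u)^{-r-1}du$. Hence $\int_{\pi^{-1}\tilde R_k}|H_kw_k|\gtrsim\delta$. The sets $\pi^{-1}\tilde R_k$ are disjoint, so $J\delta\lesssim\varepsilon^{1/2}J\delta$. This is false for small $\varepsilon$.\qed

\end{document}
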